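\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewenvironment{proof}{\noindent{\bfseries Proof.}}{\qed\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\def\g{\Gamma}
\def\gq{\Gamma_\Q}
\def\ga{\gamma}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\oo{\mathcal O}
\def\gr{\mathcal G}
\def\mm{\mathcal M}
\def\kh{K^h}
\def\vb{\bar v}
\def\inn{\operatorname{in}}
\def\ord{\operatorname{ord}}
\def\nn{\noindent}
\def\e{\medskip}
\def\defn{\medskip\noindent{\bf Definition. }}

\title[Factorization over henselizations]{Polynomial factorization over henselizations of finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
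We factor polynomials over the henselization of a finitely generated valued field, with no restriction on the rank or the residual characteristic. For every Abhyankar valuation the algorithm runs in polynomial time, wild ramification included. This rests on an effective form of the stability theorem, with explicit polynomial bounds. For an arbitrary valuation, the algorithm stops exactly on the defectless polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

The use of Newton polygons to split a prime in a number field goes back to Ore \cite{Ore}. Mac Lane recast the question as that of finding the extensions of a discrete rank-one valuation $v$ on a field $K$ to $K[x]/(g)$, and solved it by means of key polynomials \cite{McL}. These extensions correspond to the irreducible factors of $g$ over a henselization $\kh$. The discrete rank-one case is now well understood. There are polynomial-time algorithms over local fields \cite{Chi1,CG}, and the OM-algorithm of Montes is fast both in theory and in practice \cite{GMN,PW}.

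On a variety of higher dimension, most valuations are non-discrete or have higher rank. Key polynomials still describe their extensions \cite{Vaq,HOS}, but infinitely many may be needed. Alberich-Carrami\~nana, Gu\`ardia, Nart, Poteaux, Ro\'e and Weimann \cite{AGN} posed the problem of finding a factorization algorithm in this setting, with such varieties as the intended application. They proved that the OM-algorithm is correct whenever it stops. They also showed that it can run forever in three ways, two of which involve no defect. Writing $p$ for the residual characteristic, they obtained an irreducibility test for $p\nmid\deg(g)$, and a factorization algorithm for $v$ of rank one when $p=0$ or $p>\deg(g)$.

The subroutines of the general OM-algorithm are due to Moraes de Oliveira and Nart \cite{MN}. Cutkosky, Mourtada and Teissier \cite{CMT} construct finite generating sequences when $p\nmid\deg(g)$ and the extension is unique. They also show that, in rank one, a separable defectless extension is reached by \emph{some} realization of their procedure. Chistov \cite{Chi2} solves the related factorization problem for multivariate power series in characteristic zero. Apart from exhaustive search, we know of no method that is guaranteed to stop on wildly ramified polynomials beyond the discrete rank-one case.

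In this paper we remove the conditions on the rank and on $p$, for finitely generated fields. To \emph{factor} a square-free $g\in K[x]$ will mean to compute, for each irreducible factor $G\in\kh[x]$,

(a) \ an exact description of $G$ by Hensel's lemma, and approximations to $G$ in $K[x]$ which converge when $v$ has rank one;

(b) \ a routine evaluating the extension of $v$ attached to $G$, together with its ramification index, residual degree and defect.\e

Our main result is Theorem \ref{main}: \emph{if $K$ is finitely generated over its prime field and $v$ is an Abhyankar valuation, then polynomials can be factored over $\kh$ in deterministic polynomial time.} The valuation is accessed through comparisons in its value group. It may have any rank, and equal or mixed characteristic. On a function field over a perfect field of characteristic $p$, the Abhyankar valuations are precisely those without defect in any finite extension (\cite{Kuh} and \cite[proof of Thm. 5.1]{DS}). The theorem also gives factorization over iterated Laurent series fields and higher local fields.

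For an arbitrary valuation on $K$, Theorem \ref{general} gives an algorithm which stops if and only if $g$ is defectless. Its number of steps is polynomial in the size of the smallest certificate. If one integer is supplied with the input, it stops in the presence of defect too.

We do not follow the extensions of $v$ one at a time, because the key polynomials of a single extension can be exponentially large (Section \ref{secEx}). Instead, we look for a basis of $K[x]/(g)$ which is orthogonal for the \emph{minimum} of all extensions. For Abhyankar valuations, such a basis exists by the stability theorem of Grauert--Remmert, Gruson, Ohm and Kuhlmann; see \cite{Kuh} and \cite[App. A]{DHLY}. We prove that it can be chosen of polynomial size, uniformly in the valuation (Theorem \ref{stab}), and we find it by lattice reduction.

Several ideas are borrowed. The graded algebra of a minimum of valuations comes from the theory of gauges \cite{TW,FW}. Orthogonal bases are a standard tool for function fields of curves \cite{Hess}, and computing with values through Newton polygons alone is the method of \cite{KLP}. The count of values behind Theorem \ref{stab} is in the spirit of Okounkov bodies \cite{Oko,LM,KK}, of their arithmetic version \cite{Yuan}, and of Riemann--Roch estimates for constant reductions \cite{GMP}.

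Section \ref{secGr} reduces the factorization problem to the construction of orthogonal families. Section \ref{secStab} proves the effective stability theorem, and Section \ref{secRed} describes the reduction procedure. Section \ref{secAlg} contains the factorization algorithms. In Section \ref{secCompl} we compute optimal key polynomials, treat all monomial valuations at once, and discuss the limits of the method.\e

\nn{\bf Notation. }A valued field $(K,v)$ has valuation ring $\oo$, residue field $k_v$ and value group $\g$, with divisible hull $\gq$. We fix an extension $\vb$ of $v$ to an algebraic closure $\overline K$, and the henselization $\kh\subset\overline K$ that it determines.

\section{Graded algebras and selectors}\label{secGr}

Let $(K,v)$ be any valued field, and $A$ a reduced commutative $K$-algebra of finite dimension $n$. The main example is $A=K[x]/(g)$, with $g$ monic and square-free.

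We regard the extensions of $v$ to the fields of which $A$ is the product as maps $w_1,\dots,w_r\colon A\to\gq\cup\{\infty\}$. Let $\g_i$ and $k_i$ be the value group and residue field of $w_i$, and put $e_i=(\g_i:\g)$, $f_i=[k_i:k_v]$. It is classical \cite[Sec. 17]{End} that
$$
A\otimes_K\kh=L_1\times\cdots\times L_r,\qquad n_i:=[L_i:\kh]=e_if_i\delta_i,
$$
where $L_i$ is a henselization with respect to $w_i$ and $\delta_i\ge1$ is the \emph{defect}. We call $A$ \emph{defectless} if all $\delta_i=1$. In the main example $L_i=\kh[x]/(G_i)$, where $G_1,\dots,G_r$ are the monic irreducible factors of $g$ in $\kh[x]$.

Let $\theta_1,\dots,\theta_n\colon A\otimes_K\kh\to\overline K$ be the $\kh$-homomorphisms, each repeated according to its inseparable degree. Then $\vb\circ\theta_j$ restricts to $w_i$ for exactly $n_i$ indices $j$. The characteristic polynomial of $a\in A$ is
$$
\chi_a(T)=\prod\nolimits_j\left(T-\theta_j(a)\right)=T^n+\sigma_1(a)T^{n-1}+\cdots+\sigma_n(a).
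$$
Put $w=\min(w_1,\dots,w_r)$. The Newton polygon of $\chi_a$ gives
\begin{equation}\label{newton}
w(a)=\min_{1\le l\le n}v(\sigma_l(a))/l .
\end{equation}

\subsection{Orthogonal families}

For $\ga\in\gq$, let $A_{\ge\ga}$ and $A_{>\ga}$ be the sets on which $w\ge\ga$ and $w>\ga$. Consider the graded algebra $\gr_w=\bigoplus_\ga A_{\ge\ga}/A_{>\ga}$, and let $\inn(a)\in\gr_w$ be the initial term of $a\ne0$. Define $\gr_v$ and $\gr_{w_i}$ in the same way.

All nonzero homogeneous elements of $\gr_v$ are invertible. Hence every graded $\gr_v$-module $\mm$ is free, any set of homogeneous generators contains a basis, and
\begin{equation}\label{rank}
\operatorname{rank}(\mm)=\sum\nolimits_{\ga\in\gq/\g}\dim_{k_v}\mm_\ga .
\end{equation}
In particular, the domain $\gr_{w_i}$ has rank $e_if_i$. The next result is known (cf. \cite{FW}). We include a proof, because the $w_i$ need not be independent.

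\begin{proposition}\label{product}
The natural map $\gr_w\to\gr_{w_1}\times\cdots\times\gr_{w_r}$ is an isomorphism. Thus, $\gr_w$ has rank $\nu:=\sum_ie_if_i$.
\end{proposition}

\begin{proof}
Injectivity is clear. For surjectivity, we may assume that $A$ is a field. By \cite[Sec. 3.2]{EP}, the ideals $\mathfrak p_i=\{b\in A_{\ge0}\mid w_i(b)>0\}$ are pairwise different maximal ideals of $A_{\ge0}$, and the localization at $\mathfrak p_i$ is the valuation ring of $w_i$.

Let $w_i(a)=\ga<\infty$, and take $e\ge1$ and $c\in K$ with $v(c)=e\ga$. There is $b\in A_{\ge0}\setminus\mathfrak p_i$ such that $ba^e/c\in A_{\ge0}$. For all $j$,
$$
w_j(b)\ge\max\{0,\,e(\ga-w_j(a))\}\ge\ga-w_j(a).
$$
Choose $b'\in A_{\ge0}$ with $bb'\equiv1\pmod{\mathfrak p_i}$ and $b'\in\mathfrak p_j$ for $j\ne i$. Then $abb'$ has the same initial term as $a$ for $w_i$, and $w_j(abb')>\ga$ for $j\ne i$.
\end{proof}

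\defn Nonzero elements $b_1,\dots,b_s\in A$ are \emph{orthogonal} if
$$
w\left(\sum\nolimits_jc_jb_j\right)=\min\nolimits_j w(c_jb_j)\quad\mbox{ for all }c_j\in K.
$$
Equivalently, their initial terms are linearly independent over $\gr_v$. An orthogonal family is \emph{full} if it has $\nu$ elements.\e

Thus, $A$ is defectless if and only if it has an orthogonal basis.

\begin{lemma}\label{exchange}
\begin{enumerate}
\item[(i)] Let $b_1,\dots,b_s$ be orthogonal, and $a=\sum c_jb_j\ne0$. If $w(c_lb_l)=w(a)$, then the family stays orthogonal when $b_l$ is replaced with $a$. Every subspace of the span of the $b_j$ has an orthogonal basis. Both statements also hold for orthogonality over a subfield of $K$.
\item[(ii)] Let $v^*$ be a valuation on $K$ such that $v$ is the composition of $v^*$ with a monotone group homomorphism. Then, a family which is orthogonal for $v^*$ is orthogonal for $v$.
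\end{enumerate}
\end{lemma}

\begin{proof}
In the expression of $\inn(a)$, the coefficient of $\inn(b_l)$ is invertible. This proves the first claim. Given a subspace $W\ne0$, exchange some nonzero $a\in W$ and apply induction to the intersection of $W$ with the span of the remaining $b_j$. For (ii), note that by (\ref{newton}) the same homomorphism carries $w^*$ to $w$.
\end{proof}

\subsection{From selectors to factors}

\mbox{}

\defn A \emph{selector} of $w_i$ is an element $u\in A$ such that $w_i(u-1)>0$ and $w_j(u)>0$ for all $j\ne i$.\e

The selectors are the lifts of the primitive idempotents of $\gr_w$. They contain all the information required in (a) and (b), except for the splitting of $n_i$ as $e_if_i\delta_i$.

\begin{proposition}\label{selector}
Let $u$ be a selector of $w_i$.
\begin{enumerate}
\item[(i)] The reduction of $\chi_u$ in $k_v[T]$ is $(T-1)^{n_i}T^{n-n_i}$.
\item[(ii)] For $a\in A$ and $\lambda\in\gq$, we have $w_i(a)=\lambda$ if and only if each of the polynomials $\chi_{au^s}$, $0\le s\le n$, has a root of value $\lambda$.
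\item[(iii)] Let $A=K[x]/(g)$, and let $P\in\kh[T]$ be the monic factor of $\chi_u$ that lifts $(T-1)^{n_i}$ by Hensel's lemma. Then $G_i=\gcd(g,P(u))$.
\item[(iv)] Suppose moreover $g\in\oo[x]$, and put $\ga=w(u^2-u)>0$. For $m\ge1$, let
$$
u_m=\sum\nolimits_{s=m}^{2m-1}\tbinom{2m-1}{s}u^s(1-u)^{2m-1-s}.
$$
Then, the norm from $A[X]$ to $K[X]$ of $1-u_m+u_m(X-x)$ differs from $G_i(X)$ by a polynomial whose coefficients have value at least $m\ga$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (i) is clear. The roots of $\chi_{au^s}$ have values $w_j(au^s)$, and $w_i(au^s)=w_i(a)$ for all $s$. Conversely, if $\lambda$ occurs for $n+1$ exponents $s$, then it occurs twice with the same $j$. This forces $w_j(u)=0$, so $j=i$. This proves (ii).

The polynomial $P$ is the characteristic polynomial of $u$ on $L_i$. Hence $P(u)$ is zero in $L_i$, and by reduction it is nonzero in $L_j$ for $j\ne i$. This proves (iii).

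In $\Z[u]$, the element $u_m$ is divisible by $u^m$, and $1-u_m$ by $(1-u)^m$. Therefore, up to terms of value at least $m\ga$, the image under $\theta_j$ of $1-u_m+u_m(X-x)$ is $X-\theta_j(x)$ if $\theta_j$ induces $w_i$, and $1$ otherwise. Multiplying over $j$ gives (iv).
\end{proof}

The condition $g\in\oo[x]$ is achieved by scaling $x$. In rank one, the approximations in (iv) converge to $G_i$. In higher rank, $K$ need not be dense in $\kh$, and the factor is specified by (iii).

\section{An effective stability theorem}\label{secStab}

\subsection{Monomial valuations}

Let $(k,v)$ be a valued field with value group $\g_k$, and let $K=k(t)$ with $t=(t_1,\dots,t_d)$. Any vector $\omega=(\omega_1,\dots,\omega_d)$ with entries in an ordered group containing $\g_k$ defines a \emph{monomial valuation} on $K$:
$$
v\left(\sum\nolimits_\al c_\al t^\al\right)=\min\nolimits_\al\{v(c_\al)+\al\cdot\omega\}.
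$$
The \emph{weight} of $(\eta,\al)\in\g^*:=\g_k\times\Z^d$ is $\eta+\al\cdot\omega$. We order $\g^*$ by weight, and break ties lexicographically. The formula
$$
v^*\left(\sum\nolimits_\al c_\al t^\al\right)=\min\nolimits_\al\,(v(c_\al),\al)
$$
defines a monomial valuation with value group $\g^*$, whose residue field is that of $k$. Since $v$ is the weight of $v^*$, Lemma \ref{exchange}(ii) applies.

Two cases will be used in the algorithms.\e

$\bullet$ \ In the \emph{geometric case}, $v$ is trivial on $k$, so that $\g^*=\Z^d$.

$\bullet$ \ In the \emph{arithmetic case}, $k=\Q$ and $v(c)=\omega_0\ord_p(c)$ on $\Q^*$, with $\omega_0\ge0$. We allow $\omega_0=0$, and then take $p=2$. In this case we always set $\g^*=\Z\times\Z^d$, give $(\eta,\al)$ the weight $\eta\omega_0+\al\cdot\omega$, and define $v^*$ with $\ord_p(c_\al)$ in place of $v(c_\al)$. Its residue field is $\F_p$.\e

Put $\La=\Z$ in the arithmetic case, and $\La=k$ otherwise. A \emph{presentation} of $A$ is a $K$-basis $\ep_1,\dots,\ep_n$ such that
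$$
\ep_i\ep_j=\sum\nolimits_lc_{ijl}\,\ep_l,\qquad c_{ijl}\in\La[t].
$$
Any basis becomes a presentation after multiplication by a common denominator. Let $D$ bound the degree of the $c_{ijl}$ in each variable. If $\La=\Z$, let $H\ge1$ bound the sum of the absolute values of the coefficients of each $c_{ijl}$.

Let $V_m$ be the free $\La$-module with basis $t^\al\ep_i$, where $\al\in[0,m]^d$. It has rank $N=n(m+1)^d$. The \emph{coefficients} of an element of $V_m$ are its coordinates in this basis.

\subsection{The bound}

We use the following case of Kuhlmann's theorem \cite[Thm. 1.1]{Kuh}: if $k$ is a defectless field (all its finite extensions are defectless), then so is $k(t)$ for any monomial valuation. It is not needed in the geometric or the arithmetic case.

\begin{theorem}\label{stab}
Let $v$ be a monomial valuation on $K=k(t)$, of any rank and any residual characteristic, and let $A$ be given by a presentation.
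\begin{enumerate}
\item[(i)] If $\La=k$ is a defectless field, for instance a trivially valued one, then $V_m$ contains an orthogonal basis of $A$ for $m=dnD$.
\item[(ii)] In the arithmetic case, $V_m$ contains an orthogonal basis of $A$ for $m=2dnD$, with coefficients of absolute value less than $B=(pnNH)^{2n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $n\ge2$ and, by Lemma \ref{exchange}(ii), $v=v^*$. For $a\in V_m$, the matrix of multiplication by $a$ has entries in $\La[t]$ of degree at most $m+D$ in each variable. Thus, $\sigma_l(a)$ has degree at most $l(m+D)$ in each variable. By (\ref{newton}),
\begin{equation}\label{box}
w(a)\in(\g_k\otimes\Q)\times[0,m+D]^d\quad\mbox{ for all nonzero }a\in V_m,
\end{equation}
where $\g_k=\Z$ in the arithmetic case.

Let $\mm\subset\gr_w$ be the $\gr_v$-module generated by the initial terms of the nonzero elements of $V_m$; in (ii), we use only the elements with coefficients less than $B$ in absolute value. Let $n'$ be the rank of $\mm$. It suffices to show that $n'=n$. Since $\exp(1/n)<n/(n-1)$, this will follow from
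\begin{equation}\label{goal}
n\le n'\exp(1/n).
\end{equation}

(i) The space $V_m$ has a basis which is orthogonal over $k$. If $v$ is trivial on $k$, take any basis adapted to the filtration by the subspaces $V_m\cap A_{\ge\ga}$. In general, $A$ has an orthogonal $K$-basis $b_1,\dots,b_n$ by Kuhlmann's theorem. After dividing the $b_j$ by a common denominator, $V_m$ lies in the $k$-span of finitely many elements $t^\al b_j$. These are orthogonal over $k$, and Lemma \ref{exchange}(i) applies.

Sort this basis of $V_m$ by the classes of the values modulo $\g_k$. The elements in one class can be scaled by constants to a common value $\ga$. Their initial terms are then linearly independent over $k_v$, so there are at most $\dim\mm_\ga$ of them. By (\ref{box}), each class modulo $\g=\g_k\times\Z^d$ contains at most $(m+D+1)^d$ of the classes that occur. By (\ref{rank}),
$$
n(m+1)^d\le n'(m+D+1)^d.
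$$
As $(1+D/(m+1))^d\le\exp(dD/(m+1))\le\exp(1/n)$, we get (\ref{goal}).

(ii) Let $X\subset V_m$ be the set of elements with all coefficients in $\{0,\dots,B-1\}$. Let $\ga_1<\cdots<\ga_s$ be the values of the nonzero differences of elements of $X$.

All elements of $X$ are congruent modulo $A_{\ge\ga_1}$. A class of $X$ modulo $A_{\ge\ga_i}$ splits into at most $\#\mm_{\ga_i}$ classes modulo $A_{>\ga_i}$, because differences of its elements reduce into $\mm_{\ga_i}$. On $X$, congruence modulo $A_{>\ga_i}$ is congruence modulo $A_{\ge\ga_{i+1}}$ if $i<s$, and equality if $i=s$. Since $k_v=\F_p$, we obtain
\begin{equation}\label{tree}
N\log_pB=\log_p\#X\le\sum\nolimits_i\dim\mm_{\ga_i}.
\end{equation}

Let $a$ be one of these differences. In each entry of its multiplication matrix, the absolute values of the coefficients add up to at most $NHB$. As $\sigma_l(a)$ is a signed sum of at most $n^l$ products of $l$ entries, its coefficients are integers bounded by $(nNHB)^l$. The nonzero ones have $p$-adic order between $0$ and $l\log_p(nNHB)$. Hence,
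$$
\ga_i\in[0,\log_p(nNHB)]\times[0,m+D]^d\quad\mbox{ for all }i.
$$
A class modulo $\g=\Z^{d+1}$ has at most $\log_p(pnNHB)\,(m+D+1)^d$ points in this box. By the choice of $B$, we have $\log_p(pnNHB)=(1+\frac1{2n})\log_pB$. Now (\ref{rank}) and (\ref{tree}) yield
$$
n(m+1)^d\le n'\left(1+\tfrac1{2n}\right)(m+D+1)^d.
$$
Since $dD/(m+1)\le1/2n$, this implies (\ref{goal}).
\end{proof}

\section{Reduction along a valuation}\label{secRed}

In this section, $(K,v)$ is arbitrary again. We fix a subring $\La\subset\oo$ which is either a field, or $\Z$ with $v(p)>0$ for some prime $p$. Let $k_0\subset k_v$ be the image of $\La$. We assume that the following routines are available.

\begin{itemize}
\item Field operations in $K$ and $k_v$, the map $v$, and operations and comparisons in $\gq$. Given $\ga\in\gq$, a test for $\ga\in\g$ which returns an element of value $\ga$ if there is one.
\item The residue map $\oo\to k_v$, $c\mapsto\bar c$, and a section of it.
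\item Factorization of univariate polynomials over finite extensions of $k_v$.
\item Computation of the $k_0$-linear relations among given elements of $k_v$.
\end{itemize}

The first three are essentially the routines of \cite[Sec. 5.2]{AGN}. The last one is trivial if $k_v=k_0$. A \emph{step} is a call to one of them, or a bit operation. The algebra $A$ is given by a multiplication table. Characteristic polynomials are computed without divisions \cite{Ber}, and then $w$ is evaluated by (\ref{newton}).

\subsection{Relations among initial terms}

\begin{lemma}\label{relations}
Let $a_1,\dots,a_s\in A$ and $\ga=\min_i w(a_i)<\infty$. In a number of steps polynomial in $n$ and $s$, one can compute a list of at most $n$ vectors $\beta=(\beta_1,\dots,\beta_s)$, each over an extension of $k_v$ of degree at most $n^2$, such that for $c_1,\dots,c_s\in\oo$,
$$
w\left(\sum\nolimits_ic_ia_i\right)>\ga\ \Longleftrightarrow\ \sum\nolimits_i\bar c_i\beta_i=0\ \mbox{ for all $\beta$ in the list}.
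$$
If $\ga=0$, the list represents the conjugacy classes over $k_v$ of the residues of the vectors $(\theta_j(a_1),\dots,\theta_j(a_s))$.
\end{lemma}

\begin{proof}
Let $e\ge1$ be minimal with $e\ga\in\g$. By (\ref{newton}), $e\le n$. Take $\tau\in K$ of value $e\ga$ and $\rho\in\overline K$ with $\rho^e=\tau$; if $\ga=0$, take $\rho=\tau=1$. Let $\beta_{ji}$ be the residue of $\theta_j(a_i)/\rho$. The equivalence in the statement holds for the vectors $(\beta_{j1},\dots,\beta_{js})$, and we need only one vector in each conjugacy class. The entries of the $j$-th vector lie in the residue field of $\theta_j(A)(\rho)$, which has degree at most $n^2$ over $k_v$.

Compute the characteristic polynomial $T^n+\sum_l\sigma_lT^{n-l}$ of $\sum_ia_iz^{i-1}\in A[z]$, so that $\sigma_l\in K[z]$. Then,
$$
\Phi(T,z):=\prod\nolimits_j\left(T-\sum\nolimits_i\beta_{ji}z^{i-1}\right)
$$
is the reduction of $T^n+\sum_l\sigma_l\rho^{-l}T^{n-l}$. If $e\nmid l$, then $l\ga\notin\g$ and $\sigma_l\rho^{-l}$ reduces to zero. Otherwise, $\rho^l=\tau^{l/e}\in K$. Thus, $\Phi$ belongs to $k_v[T,z]$ and we can compute it.

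We now find its roots coefficient by coefficient, as in \cite{RR}. Suppose that $(\beta_1,\dots,\beta_{i-1})$ is the beginning of one of the vectors. In $\Phi$, replace $T$ with
$$
\beta_1+\beta_2z+\cdots+\beta_{i-1}z^{i-2}+z^{i-1}T,
$$
divide by the largest possible power of $z$, and set $z=0$. The $j$-th factor becomes $T-\beta_{ji}$ if the $j$-th vector has this beginning, and a nonzero constant otherwise. So we get a polynomial whose roots are the possible next entries. We factor it over $k_v(\beta_1,\dots,\beta_{i-1})$ and continue with one root of each irreducible factor. The branches are pairwise non-conjugate, so there are at most $n$ of them at each of the $s$ levels.
\end{proof}

\begin{corollary}\label{extract}
A maximal orthogonal subfamily of a finite set $S\subset A\setminus\{0\}$ can be computed in a number of steps polynomial in $n$ and $\#S$.
\end{corollary}

\begin{proof}
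Sort $S$ by values modulo $\g$, and scale each class to a common value. Within each class, Lemma \ref{relations} reduces the question to linear algebra over $k_v$. There are no relations between different classes.
\end{proof}

\subsection{The reduction algorithm}

If $\La=\Z$, we identify a free module having a given basis with $\Z^N$ and use the euclidean norm. The Gram--Schmidt vectors of a basis $y_1,\dots,y_s$ are denoted $y_1^*,\dots,y_s^*$. The device of discarding long vectors is familiar from factorization over $\Q$ \cite{LLL,HN}.\e

\nn{\bf Reduction}$(V,B)$

\nn{\bf Input: }a basis of a free $\La$-module $V\subset A$ of rank $N$; if $\La=\Z$, a bound $B\ge1$

\nn{\bf Output: }a finite set $S\subset V\setminus\{0\}$\e

\nn $S\leftarrow\emptyset$; \ $W\leftarrow V$, with its given basis

\nn{\bf while} $W\ne0$ {\bf do}

\quad add the current basis of $W$ to $S$

\quad $\ga\leftarrow$ the least value of $w$ on this basis

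\quad $W\leftarrow\{a\in W\mid w(a)>\ga\}$, with some basis

\quad {\bf if} $\La=\Z$ {\bf then}

\quad\qquad compute an LLL-reduced basis $y_1,\dots,y_s$ of $W$

\quad\qquad {\bf while} $s>0$ and $\|y_s^*\|>B$ {\bf do} $s\leftarrow s-1$

\quad\qquad $W\leftarrow$ the lattice with basis $y_1,\dots,y_s$

\nn{\bf return} $S$

\begin{proposition}\label{reduction}
The algorithm stops after a number of steps polynomial in $n$ and $N$, and also in $\log B$ and $\log p$ if $\La=\Z$. In the latter case, the elements of $S$ have norm at most $2^NB$.

The $\gr_v$-module generated by $\inn(S)$ contains $\inn(a)$ for every nonzero $a\in V$, subject to $\|a\|\le B$ if $\La=\Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{relations}, the submodule $\{a\in W\mid w(a)>\ga\}$ is found by linear algebra over $k_0$. It is a proper submodule of $W$. If $\La$ is a field, there are therefore at most $N$ passes through the loop.

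Let $\La=\Z$. The submodule contains $pW$. A beginning of a reduced basis is reduced, and a reduced basis satisfies $\|y_i\|^2\le2^{s-1}\|y_s^*\|^2$ \cite[(1.7)]{LLL}. Hence, at the start of each pass, the basis vectors have norm at most $2^NB$. The covolume of $W$ in its real span then lies between $1$ and $(2^NB)^N$. Each pass lowers the rank or multiplies the covolume by at least $2$, so there are at most $N(N^2+N\log_2B+1)$ passes. Each takes a polynomial number of steps \cite{LLL}.

Take $a$ as in the statement, and consider the last pass at whose start $a\in W$. Then $w(a)\ge\ga$. If $w(a)>\ga$, then $a$ lies in the new submodule. It also survives every deletion, because a lattice vector with nonzero coordinate on $y_s$ has norm at least $\|y_s^*\|$. This contradicts the choice of the pass. Hence $w(a)=\ga$, and $\inn(a)$ is a $k_0$-linear combination of the initial terms of the basis vectors of value $\ga$.
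\end{proof}

\section{The factorization algorithms}\label{secAlg}

\subsection{Arbitrary valuations}

Let $K$ be finitely generated over the fraction field of $\La$, and let $v$ be any valuation for which the routines of Section \ref{secRed} are available. Fix a transcendence basis $t$, put $K_0=\operatorname{Frac}\La[t]$, and fix a basis of $K/K_0$.

For $A=K[x]/(g)$, let the $\ep_i$ be the products of this basis with $1,x,\dots,x^{n-1}$. Let $V_h$ be the $\La$-module spanned by the $t^\al\ep_i$ with $\al\in[0,h]^d$.

\defn The \emph{height} $h(g)$ is the least $h\ge1$ such that $V_h$ contains a full orthogonal family, with coefficients of absolute value at most $2^h$ if $\La=\Z$.\e

The height is finite, because clearing denominators preserves orthogonality.\e

\nn{\bf Factorization}

\nn{\bf Input: }$g\in K[x]$ monic and square-free; a \emph{target}, equal to $n=\deg(g)$ by default

\nn{\bf Output: }a selector and the numbers $e_i,f_i,\delta_i$, for each factor $G_i$\e

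\nn{\bf for} $h=1,2,\dots$ {\bf do}

\quad $S\leftarrow$ {\bf Reduction}$(V_h,\,2^h\operatorname{rank}V_h)$

\quad $\mathcal B\leftarrow$ a maximal orthogonal subfamily of $S$

\quad {\bf if} $\#\mathcal B$ equals the target {\bf then return} the data derived from $\mathcal B$ below

\begin{theorem}\label{general}
With the default target, the algorithm stops if and only if $g$ is defectless. With the target $\nu=\sum_ie_if_i$, it stops for every $g$. Whenever it stops in either case, it factors $g$ over $\kh$, in a number of steps polynomial in $n$ and $h(g)$.
\end{theorem}

\begin{proof}
We always have $\#\mathcal B\le\nu\le n$. For $h=h(g)$, Proposition \ref{reduction} shows that $\inn(S)$ generates $\gr_w$, so that $\#\mathcal B=\nu$. This gives the claims on termination, and bounds the cost of the loop. When the loop ends, $\mathcal B$ is full.

Take the members of $\mathcal B$ whose value lies in $\g$, and scale them to elements $a_1,\dots,a_s$ of value zero. By Proposition \ref{product}, their initial terms form a $k_v$-basis of $k_1\times\cdots\times k_r$. Each $\theta_j$ induces a homomorphism from this product to an algebraic closure of $k_v$. Two of these are conjugate exactly when they factor through the same $k_i$.

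Therefore, Lemma \ref{relations} returns $r$ vectors $\beta$, and $a_j\mapsto(\beta_j)_\beta$ is an explicit isomorphism from $k_1\times\cdots\times k_r$ onto $\prod_\beta k_v(\beta)$. This gives the $f_i$. Solving a linear system over $k_v$ for each primitive idempotent, and lifting the solution to $\oo$, we get a selector of each $w_i$.

Proposition \ref{selector} now yields $n_i$, the evaluation of $w_i$ and the factor $G_i$. Since $\inn(\mathcal B)$ generates $\gr_w$, its projection generates $\gr_{w_i}$. Hence,
\begin{equation}\label{group}
\g_i=\bigcup\left\{w(b)+\g\ \mid\ b\in\mathcal B,\ w_i(b)=w(b)\right\}.
\end{equation}
This gives $e_i$, and then $\delta_i=n_i/e_if_i$.
\end{proof}

\subsection{Monomial valuations}

Let $v$ be a monomial valuation on $K=k(t)$, in the geometric or the arithmetic case. We assume that $v$ is given by an oracle for the sign of the weight of an element of $\g^*$, and by a basis of the lattice $Z\subset\g^*$ of elements of weight zero. This basis is used only to split $n_i$ as $e_if_i$, by integer linear algebra. Polynomials are stored in dense form.

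\begin{theorem}\label{monomial}
Fix $d$. From a presentation of $A$, one can compute an orthogonal basis, and a selector and the numbers $e_i,f_i$ for every extension $w_i$, at the following cost.
\begin{enumerate}
\item[(i)] If $k=\F_q$ has characteristic $p$, or in the arithmetic case, the algorithm is deterministic. Its running time is polynomial in $n$, $D$, $p$, the size of the basis of $Z$, and $\log q$ or $\log H$, respectively.
\item[(ii)] In the geometric case with $k$ arbitrary, it uses a number of operations in $k$, and of univariate factorizations over finite extensions of $k$, which is polynomial in $n$ and $D$. It also factors one polynomial over $k$ in $d+2$ variables, of polynomially bounded degree.
\end{enumerate}
The oracle is called only on vectors with polynomially bounded entries. The bounds do not depend on the weights in any other way.
\end{theorem}

\begin{proof}
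\emph{The orthogonal basis.} We work with $v^*$, whose residue field is $k_0$. Take $m$ and $B$ as in Theorem \ref{stab}, run {\bf Reduction}$(V_m,NB)$, and apply Corollary \ref{extract}. By Theorem \ref{stab} and Proposition \ref{reduction}, we obtain a basis $b_1,\dots,b_n\in V_m$ which is orthogonal for $v^*$, hence for $v$.

Here $N$ and $\log B$ are polynomially bounded. The routines of Section \ref{secRed} amount to finding the least term of a polynomial, writing down a monomial, and factoring over an extension of $k_0$ of degree at most $n^2$. For finite $k_0$, the latter is done by Berlekamp's algorithm. All characteristic polynomials are taken of linear combinations of elements of $V_m$, possibly scaled by monomials with polynomially bounded exponents. If $\La=\Z$, these elements have polynomial bit size by Proposition \ref{reduction}. So all the data have polynomial size.

\emph{The selectors.} We return to $v$. Its residue field may be transcendental over $k_0$, and we avoid towers of extensions of it as follows. The graded ring of $k[t]$ is a polynomial ring $R$. Namely, $R=k[t]$ if $v$ is trivial on $k$, and otherwise $R=\F_p[\pi,t]$ with $\pi=\inn(p)$. We get $\gr_v$ by inverting the nonzero homogeneous elements of $R$. Let $F$ be the fraction field of $R$. By Proposition \ref{product},
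$$
C:=\gr_w\otimes_{\gr_v}F=C_1\times\cdots\times C_r,
$$
where each $C_i=\gr_{w_i}\otimes F$ is a finite-dimensional domain over $F$, hence a field.

The algebra $C$ has the basis $\inn(b_j)$. Write $b_ib_j=\sum_lc'_{ijl}b_l$ by Cramer's rule. By orthogonality, the corresponding structure constant of $C$ is $\inn(c'_{ijl})$ if $v(c'_{ijl})+w(b_l)=w(b_i)+w(b_j)$, and zero otherwise. These constants have polynomial size.

Let $U=\sum_j\inn(b_j)z^{j-1}\in C[z]$, and let $\Phi_i\in F[z][T]$ be its minimal polynomial in the field $C_i\otimes F(z)$. A homomorphism $C\to\overline F$ is determined by the image of $U$. So the roots of $\Phi_i$ and $\Phi_{i'}$ are not conjugate for $i\ne i'$, and the $\Phi_i$ are the distinct irreducible factors of the characteristic polynomial of $U$. After clearing denominators, we find them by one factorization in at most $d+3$ variables. Over finite fields and over $\Q$, this takes polynomial time \cite{Len,Kal}. Then,
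$$
C_i=\{c\in C\mid\Phi_i(U)\,c=0\}.
$$
Linear algebra over $F$ gives the idempotents $1_i=\sum_j\lambda_{ij}\inn(b_j)$, again of polynomial size.

Since $1_i$ is a homogeneous element of $\gr_w$ of degree zero, each nonzero $\lambda_{ij}$ is a homogeneous element of $\gr_v$ of degree $-w(b_j)$. Divisors of homogeneous polynomials are homogeneous, so in lowest terms $\lambda_{ij}$ is a quotient of two homogeneous elements of $R$. Lift both to $k[t]$ term by term, replacing $\pi$ with $p$. We get $\hat\lambda_{ij}\in K$ with initial term $\lambda_{ij}$, and $u_i=\sum_j\hat\lambda_{ij}b_j$ is a selector of $w_i$.

\emph{The invariants.} We have $e_if_i=\dim_FC_i$. Also, $w_i(b_j)=w(b_j)$ if and only if $1_i\inn(b_j)\ne0$. Two values $w(b_j)$, $w(b_l)$ are congruent modulo $\g$ if and only if $w^*(b_j)-w^*(b_l)\in\g^*+\Q Z$. Thus, (\ref{group}) gives $e_i$.
\end{proof}

\subsection{Abhyankar valuations}

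Let $K$ be finitely generated over a field $k$ on which $v$ is trivial. Recall that $v$ is \emph{Abhyankar} if
$$
\dim_\Q\gq+\operatorname{trdeg}(k_v/k)=\operatorname{trdeg}(K/k).
$$
If $K$ is finitely generated over $\Q$ and $v(p)>0$, the condition is
$$
\dim_\Q\gq+\operatorname{trdeg}(k_v/\F_p)=\operatorname{trdeg}(K/\Q)+1.
$$
In both cases, there is a transcendence basis $t$ such that the restriction $v_0$ of $v$ to $K_0=k(t)$, respectively $\Q(t)$, is monomial \cite[VI, \S10.3]{Bou}. We fix $t$ and a basis of $K/K_0$. Elements of $K$ are written in this basis, with quotients of dense polynomials as coordinates.

\begin{theorem}\label{main}
Let $K$ be finitely generated over its prime field, and let $v$ be an Abhyankar valuation on $K$. There is a deterministic algorithm which factors every monic square-free $g\in K[x]$ over $\kh$, in time polynomial in the size of $g$, given the sign oracle of $v_0$.

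The extensions of $v$ are then evaluated in polynomial time. The $m$-th approximations to the factors are computed in time polynomial in $m$ and the size of $g$. Over an arbitrary ground field $k$, the same holds with the cost measured as in Theorem \ref{monomial}(ii).
\end{theorem}

\begin{proof}
View $A=K[x]/(g)$ as a reduced algebra over $K_0$. The products of the fixed basis with the powers of $x$, multiplied by a common denominator, form a presentation with $D$ and $\log H$ polynomial in the size of $g$. Theorem \ref{monomial} gives all extensions $w_i$ of $v_0$ to $A$, with selectors $u_i$.

Fix once and for all a selector $u_0\in K$ of $v$, among the extensions of $v_0$ to $K$. Then $w_i$ extends $v$ if and only if $w_i(u_0)=0$, which is decided by Proposition \ref{selector}(ii). For these indices, $u_i$ is also a selector over $(K,v)$. The ramification index and residual degree over $v$ are those over $v_0$ divided by $e(v/v_0)$ and $f(v/v_0)$. The defect is trivial by Theorem \ref{stab}. The remaining claims follow from Proposition \ref{selector}, whose formulas involve only determinants of polynomial size.
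\end{proof}

The oracle itself runs in polynomial time for lexicographic orders, for real algebraic weights, and for compositions of these.

\begin{corollary}
In the situation of Theorem \ref{main}, the factors $G_i$ remain irreducible over every henselian immediate extension $K'$ of $K$. Thus, the algorithm factors polynomials with coefficients in $k(t)$ or $\Q(t)$, respectively, over
$$
k((t_1))\cdots((t_d))\quad\mbox{ and }\quad\Q_p\{\!\{t_1\}\!\}\cdots\{\!\{t_s\}\!\}((t_{s+1}))\cdots((t_d)).
$$
\end{corollary}

\begin{proof}
We have $\kh\subset K'$. If $\theta$ is a root of $G_i$, the value group and residue field of $K'(\theta)$ contain those of $\kh(\theta)$. Hence $[K'(\theta):K']\ge e_if_i=\deg(G_i)$. The displayed fields, with their valuations of maximal rank, are henselian immediate extensions for a lexicographic monomial valuation.
\end{proof}

\section{Complements and examples}\label{secCompl}

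We keep the setting of Theorem \ref{monomial}.

\subsection{Optimal key polynomials}

To avoid infinite refinements of the first kind, \cite[Sec. 5.3]{AGN} asks for the largest value attained by a monic polynomial of given degree. If $g$ is irreducible over $\kh$, then $w$ is the unique extension of $v$, and the next result provides these values.

\begin{corollary}
For $A=K[x]/(g)$, one can compute, within the bounds of Theorem \ref{monomial}, an orthogonal basis $\phi_0,\dots,\phi_{n-1}$ with $\phi_j$ monic of degree $j$. The value $w(\phi_j)$ is the largest among monic polynomials of degree $j$.
\end{corollary}

\begin{proof}
Suppose that $\phi_0,\dots,\phi_{j-1}$, together with a subset $J$ of $\{b_1,\dots,b_n\}$, form an orthogonal basis. Let $\phi_j$ be the unique monic polynomial of degree $j$ in the span of $J$. Exchange it for a member of $J$, by Lemma \ref{exchange}(i), and continue. Each $\phi_j$ solves a linear system involving only the $b_i$ and the powers of $x$, so it has polynomial size. Maximality follows from orthogonality.
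\end{proof}

\subsection{All monomial valuations at once}

Ducros proved that the inverse image of the space of monomial valuations under a finite map is piecewise linear \cite{Duc}. The following is an effective statement of the same kind.

\begin{corollary}
Fix $d$, and fix $p$ in the arithmetic case. Within the bounds of Theorem \ref{monomial}, and with no oracle, one can compute a list of bases of $A$ which contains an orthogonal basis for every monomial valuation, of any rank.
\end{corollary}

\begin{proof}
The computation of the orthogonal basis depends on $v$ only through the signs, in the order of $\g^*$, of the vectors in a box of polynomial size. The convex hull of the positive vectors of the box does not contain $0$. So their signs agree with those given by some real linear form, which vanishes on no nonzero vector of the box.

It is therefore enough to run the algorithm once for each chamber of the arrangement of hyperplanes orthogonal to these vectors. In the arithmetic case, we keep only the chambers in which $(1,0,\dots,0)$ is positive. For fixed $d$, there are polynomially many chambers, and they are listed by adding one hyperplane at a time and using linear programming.
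\end{proof}

\subsection{An example}\label{secEx}

The key polynomials of a single extension obey no bound like that of Theorem \ref{stab}. Let $p$ be odd and $K=\F_p(s,t)$, with weights $v(s)=1$ and $v(t)=2M+1$. Take
$$
g=\phi^2-t,\qquad\phi=x^2-1-s.
$$
There are two extensions of $v$. They have ramification index $2$, and $x$ has residue $1$ or $-1$. For every $M\ge1$, the basis $1,x,\phi,x\phi$ is orthogonal, and $(1\pm x)/2$ are selectors.

Let $w_1$ be the extension with $w_1(x-1)>0$. An optimal key polynomial $x-a$ of degree one has $w_1(x-a)=M+\frac12$, and then $v(a^2-1-s)>M$. We claim that the numerator or the denominator of $a=P/Q$ has degree at least $M/2$ in $s$.

Suppose not. Then $P$, $Q$ and $P^2-(1+s)Q^2$ have degree at most $M$ in $s$, so the value of each is that of its lowest term in $t$. As $v(a)=0$, the lowest terms of $P$ and $Q$ are $P_0t^i$ and $Q_0t^i$, with the same $i$. Since $1+s$ is not a square, $P_0^2-(1+s)Q_0^2\ne0$. Hence $v(a^2-1-s)\le M$, a contradiction.

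Thus, the size of $a$ is exponential in the size of the weights. For the rank-two valuation obtained as $M\to\infty$, there is no optimal $a$, and a limit augmentation appears. The orthogonal basis and the selectors remain the same.

\subsection{Scope of the results}

The exponents in our complexity bounds grow with $d$, and we have not tried to optimize them. Limit key polynomials are bypassed, not computed. For valuations which are not Abhyankar, we have no a priori bound on the height $h(g)$. If $g$ has defect, Theorem \ref{general} needs the integer $\sum_ie_if_i$ in order to stop, and we give no method to compute it.

\end{document}
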